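# A short proof that thick sets in $\mathbb Z^k$ with doubling near $2^k$ are near convex progressions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For finite $A\subset\mathbb Z^k$ put $d(A)=|A+A|-2^k|A|$. Let $\widehat{\rm co}(A)$ be the intersection of the convex hull of $A$ with the affine lattice generated by $A$. The *thickness* of $A$ is the least number of parallel hyperplanes covering it. Put
$$\gamma=\frac1{1+\frac12(k-1)\lfloor k/2\rfloor}.$$

**Theorem.** *For each $k\ge1$ there are $\Delta_k,g_k,m_k>0$ such that every finite $A\subset\mathbb Z^k$ with $d(A)\le\Delta_k|A|$ and thickness at least $h\ge m_k$ satisfies*
$$|\widehat{\rm co}(A)\setminus A|\le 16k^3\,d(A)+g_kh^{-\gamma}|A|.$$

**Previous results.** This is the main theorem (Theorem 1.3) of van Hintum, Spink and Tiba [HST1], who proved it with a constant $c_k<(4k)^{5k}$ in place of $16k^3$. It extends Freiman's $3|A|-4$ theorem and the Freiman–Bilu $2^k$ theorem. The analogue in $\mathbb R^k$ was proved qualitatively by Christ, with a power bound by Figalli and Jerison, and with a linear bound in [HST2]. Later work treats larger doubling (van Hintum–Keevash) and distinct summands in $\mathbb R^k$ (Figalli–van Hintum–Tiba). I know of no simpler proof of the discrete theorem than the original, though I could not search the literature.

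**What is new.**

1. Most of [HST1] proves the qualitative statement $|\widehat{\rm co}(A)\setminus A|=o(|A|)$. It uses induction on dimension, a long chain of modifications of $A$, a double recursion and infimum convolutions. Section 4 replaces all of this by one weak limit.
2. The linear bound in [HST1] needs an economical covering by small simplices, imported from [HST2]. Section 5 instead adds up the barycentric coordinates of the missing points. This also makes the constant polynomial in $k$.
3. The reduction to a single box (Section 3) becomes one short group argument.

The constants $\Delta_k,g_k,m_k$, which [HST1] also leaves unspecified, are obtained here by compactness.

**What is borrowed.** Lemma 1 is the compression argument of Green and Tao [GT], following Bollobás and Leader. Localising to simplices, contracting towards a vertex, the reflection argument for (8), and the approximation in Section 6 are ideas from [HST1, HST2]. No result of those two papers is assumed. Christ used compactness for Brunn–Minkowski stability, in a different way. Implication (7) is the idea behind Freiman's theorem on doubling less than $3/2$. Estimate (11) is a robust form of Minkowski's bound on the position of the centroid of a convex body.

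**Remark on the constant.** The introduction of [HST1] states that $c_k\ge2^k/k$, using discretisations of $(T\times[-2,0])\cup(V\times\{1\})$, where $T\subset\mathbb R^{k-1}$ is a simplex with vertex set $V$. This set misses volume $\operatorname{vol}T$ of its hull. Up to a null set, its sumset is the doubled prism together with $k$ translates of $T\times[0,1]$, so its deficit is $k\operatorname{vol}T$. The example therefore gives $c_k\ge1/k$, and does not conflict with the Theorem. The figure $2^k/k$ corresponds to the normalisation $2^{-k}d(A)$.

## 2. Tools and conventions

Besides the Brunn–Minkowski inequality and basic measure theory and convexity, we use three published results. All three are also inputs to [HST1].

**(FB) Freiman–Bilu theorem** [GT]. There is $w=w(k)$ such that every finite $A\subset\mathbb Z^k$ with $|A+A|\le(2^k+1)|A|$ is covered by $w$ translates of a progression $P=\{\sum_{i=1}^r l_iu_i: l_i\in\mathbb Z,\ 0\le l_i<N_i\}$ with $r\le k$ and $|P|\le|A|$.

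**(PA) Polytope approximation** [GMR]. For $k\ge2$ and $0<\varepsilon<1$, every convex body $K\subset\mathbb R^k$ contains a polytope with $O_k(\varepsilon^{-(k-1)/2})$ vertices and volume at least $(1-\varepsilon)\operatorname{vol}K$.

**(UB) Upper bound theorem** [S]. A triangulated $(k-1)$-sphere with $\ell$ vertices has $O_k(\ell^{\lfloor k/2\rfloor})$ facets.

**Lemma 1.** *If $X,Y\subset\prod_{i=1}^k\{0,\dots,M_i-1\}$ are nonempty, then*
$$|X+Y|\ge(|X|^{1/k}+|Y|^{1/k})^k-\sum_i\prod_{j\ne i}2M_j .$$

*Proof.* On every line parallel to $e_i$, replace the points of $X$ by an initial segment of the same size, and do the same for $Y$. This does not increase $|X+Y|$, because $|U+V|\ge|U|+|V|-1$ for nonempty $U,V\subset\mathbb Z$. Repeating, we may assume that $X$ and $Y$, and hence $X+Y$, are down-sets in $\mathbb Z_{\ge0}^k$.

Adding $\{0,e_i\}$ to a down-set gives a down-set with one more point on each occupied line parallel to $e_i$. Hence
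$$|X+Y+\{0,1\}^k|\le|X+Y|+\sum_i\prod_{j\ne i}2M_j.$$
The left side is the volume of $(X+[0,1]^k)+(Y+[0,1]^k)$. Apply Brunn–Minkowski. ∎

**Conventions.** If the Theorem is false, it fails with $(\Delta_k,g_k,m_k)=(1/n,n,n)$ for every $n$. So consider any sequence of sets $A=A^{(n)}$ with $d(A)\le|A|/n$ and thickness at least $h=h^{(n)}\ge n$. It suffices to prove that, along a subsequence,
$$|\widehat{\rm co}(A)\setminus A|\le16k^3d(A)+O(h^{-\gamma}|A|).\tag{1}$$

We suppress $n$, take it large, and pass to subsequences freely. Limits refer to $n\to\infty$. Fixed quantities, bounds and implied constants may depend on the sequence, but not on $n$. The problem is invariant under invertible affine maps of $\mathbb R^k$, so we may apply these to $A$. We write $2U=\{2x:x\in U\}$.

## 3. Reduction to one box

Take $P$ from (FB). Since $h>w$, $P$ does not lie in a hyperplane, so $r=k$ and the $u_i$ form a basis. Also $A$ is covered by $wN_i$ parallel hyperplanes, so $N_i\ge h/w$. After a linear map, $u_i=e_i/N_i$. Let $L=\sum_i\mathbb Zu_i$, and note that
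$$N_1\cdots N_k=|P|\le|A|\le w|P|.$$

For any fixed positive integer $q$, Lemma 1, with $M_i$ a fixed multiple of $N_i$, gives
$$|X+Y|\ge(|X|^{1/k}+|Y|^{1/k})^k-O(|A|/h)\tag{2}$$
whenever $X$ and $Y$ are nonempty, have bounded diameter, and each lie in a coset of $q^{-1}L$.

**Proposition 2.** *After a translation, $0\in A$, $A$ is bounded, and $A\subset q^{-1}L$ for a fixed $q$.*

*Proof.* Partition $A$ into a fixed number of nonempty pieces $A_i$, each inside a translate of $P$, and choose $x_i\in A_i$. Let $\|y\|_L$ be $\|y\|_\infty$ if $y\in L$, and $\infty$ otherwise. Pass to a subsequence on which each $|A_i|/|A|$ converges, and each $\|x_i+x_j-x_l-x_m\|_L$ is either bounded or tends to infinity.

Let $\Gamma$ be the group of all sequences $y=(y^{(n)})$ in $\mathbb R^k$, modulo those with $\|y\|_L$ bounded. Let $I\subset\Gamma$ be the finite set of classes of the $x_i$. For $\xi\in I$, let $B_\xi$ be the union of the $A_i$ with $x_i$ in the class $\xi$. Then:

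- each $B_\xi$ has bounded diameter and lies in a coset of $L$;
- $B_\xi+B_\zeta$ and $B_{\xi'}+B_{\zeta'}$ are disjoint unless $\xi+\zeta=\xi'+\zeta'$.

Put $\alpha_\xi=\lim|B_\xi|/|A|$. Translating by a suitable $-x_i$, we may assume that $0\in A$, $0\in I$, and $\alpha_0$ is maximal. The sets $B_0+B_\xi$ are disjoint subsets of $A+A$, so (2) gives
$$2^k\ge\sum_{\xi\in I}(\alpha_0^{1/k}+\alpha_\xi^{1/k})^k\ge2^k\sum_{\xi\in I}\alpha_\xi=2^k.$$
Thus every $\alpha_\xi$ equals $\alpha_0>0$, and the sets $B_0+B_\xi$ cover all but $o(|A|)$ points of $A+A$.

Each $B_\xi+B_\zeta$ has at least $(\alpha_0-o(1))|A|$ points, so it meets one of these sets. Hence $I+I\subset I$, and $I$ is a finite group. With $q=|I|$, every $\|qx_i\|_L$ is bounded. So $\|qa\|_L$ is bounded uniformly over $a\in A$. ∎

Some translate of $P$ contains at least $|P|/w$ points of $A$. For each $j$, one of its rows parallel to $e_j$ therefore contains at least $N_j/w$ points of $A$. So $A-A$ contains a vector
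$$b_j\in\{u_j,2u_j,\dots,2wu_j\},$$
which has length $O(1/h)$.

Let $L_0=\sum_j\mathbb Zb_j$, and let $\Lambda$ be the group generated by $A$. Then $L_0\subset\Lambda\subset q^{-1}L$, so $\det\Lambda\asymp1/|A|$. Define
$$K=\operatorname{conv}A,\qquad\mu(U)=\det\Lambda\cdot|U\cap\Lambda|.$$
Thus $\widehat{\rm co}(A)=K\cap\Lambda$ and $\mu(A)\asymp1$. Uniformly over convex sets $C$ of bounded diameter,
$$\mu(C)=\operatorname{vol}C+O(1/h).\tag{3}$$
Indeed, $\Lambda$ is a union of cosets of $L_0$, whose cells have diameter $O(1/h)$, and the $O(1/h)$-neighbourhood of $\partial C$ has volume $O(1/h)$. Finally, (2) gives, uniformly over nonempty $X,Y\subset A$,
$$\mu(X+Y)\ge(\mu(X)^{1/k}+\mu(Y)^{1/k})^k-O(1/h).\tag{4}$$

## 4. The qualitative statement

**Proposition 3.** *Along a subsequence, $K$ converges to a convex body $\Omega$ and $\mu(K\setminus A)\to0$.*

*Proof.* Pass to a subsequence on which $A$ converges in the Hausdorff metric to a compact set $\Omega$, and the restrictions of $\mu$ to $A$ and to $A+A$ converge weakly. By (3) the limit measures have densities $f,g$ with values in $[0,1]$. They satisfy
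$$\int f>0,\qquad\int g\le2^k\int f.$$

Redefine $f$ and $g$ at every point as the upper limit of their averages over shrinking balls centred there. By Lebesgue's differentiation theorem, this changes them only on null sets. The almost-everywhere comparisons in Step 1 then hold everywhere, and $f=0$ outside $\Omega$.

**Step 1: $\Omega$ is convex and the densities are constant.** Given $v\in\Omega$, choose $a\in A$ with $a\to v$. The inclusion $A+a\subset A+A$ gives, in the limit,
$$g(x+v)\ge f(x)\qquad(x\in\mathbb R^k,\ v\in\Omega).$$
Taking $v=x$ shows that $g(2x)\ge f(x)$ on $\Omega$, and this is trivial outside $\Omega$. But $\int g(2x)\,dx\le\int f$. Hence $g(2x)=f(x)$, and so
$$f\Big(\frac{x+v}2\Big)\ge f(x)\qquad(x\in\mathbb R^k,\ v\in\Omega).\tag{5}$$

The set $U=\{f>0\}\subset\Omega$ has positive volume, and $\frac12(U+\Omega)\subset U$ by (5). Repeatedly taking midpoints with a given $v\in\Omega$ shows that $v\in\overline U$. Thus $\Omega=\overline U$ is closed under midpoints, so it is a convex body.

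If $x,y$ are close enough to a given interior point of $\Omega$, then $v=2y-x\in\Omega$, and (5) gives $f(y)\ge f(x)$. By symmetry, $f$ is locally constant on the interior of $\Omega$. Therefore, for some $0<\rho\le1$,
$$f=\rho1_\Omega,\qquad g=\rho1_{2\Omega}\qquad\text{almost everywhere.}$$
We must show that $\rho=1$.

**Step 2: every difference is popular.** Let $\phi(t)=\operatorname{vol}(\Omega\cap(\Omega+t))$, a continuous function. We claim that
$$\mu(A\cap(A+t))\ge\rho\,\phi(t)-o(1)\qquad\text{uniformly over }t\in A-A.\tag{6}$$
By compactness it suffices to consider $t=a-a'$, where $a,a'\in A$ converge to $v,v'$. The set $(A+a)\cup(A+a')$ lies in $A+A$ and within distance $o(1)$ of the compact set $(\Omega+v)\cup(\Omega+v')$. Since $g\le\rho$, its $\mu$-measure is at most
$$\rho\operatorname{vol}\big((\Omega+v)\cup(\Omega+v')\big)+o(1).$$
Both $A+a$ and $A+a'$ have measure $\rho\operatorname{vol}\Omega+o(1)$, so inclusion–exclusion gives (6).

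**Step 3: every short lattice vector is a difference.** Fix a cube $R=[-\varepsilon,\varepsilon]^k$ on which $\phi\ge\frac23\operatorname{vol}\Omega$, and put $H=(A-A)\cap R$. If $t,t'\in H$, then by (6) both $A+t$ and $A+t'$ contain more than half of $A$, so they meet. Thus
$$t,t'\in H,\quad t-t'\in R\quad\Longrightarrow\quad t-t'\in H.\tag{7}$$

Let $G=H+L_0\subset\Lambda$. Two points of $R$ that are congruent modulo $L_0$ are joined inside $R$ by steps $\pm b_j$, and these steps belong to $H$. So (7) gives $G\cap R=H$. Every element of $G$ is congruent modulo $L_0$ to a point of $\frac12R$, which must then lie in $H$. Applying (7) to two such points shows that $G$ is a group.

Since $A$ converges to a convex set, any two points of $A$ are joined by a chain in $A$ with steps in $R$, hence in $H$. As $0\in A$, we get $A\subset G$. Therefore $G=\Lambda$ and $H=\Lambda\cap R$.

**Step 4: counting close pairs.** By Step 3, we may integrate (6) over $t\in R$ with respect to $\mu$. This gives
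$$(\mu\times\mu)\{(x,y)\in A\times A:x-y\in R\}\ge\rho\int_R\phi-o(1).$$
By weak convergence, the left side tends to $\rho^2\int_R\phi$. Hence $\rho=1$, and $\mu(A)\to\operatorname{vol}\Omega$. Finally $K\to\operatorname{conv}\Omega=\Omega$, so $\mu(K)\to\operatorname{vol}\Omega$ by (3). ∎

## 5. The linear bound in one simplex

Fix an interior point $p$ of $\Omega$ and a ball $B$ centred at $p$ that lies in $K$ for all large $n$. Put $\eta=\frac1{4(k+1)}$. Then
$$z\in\Lambda,\quad z/2\in\eta p+(1-\eta)K\quad\Longrightarrow\quad z\in A+A.\tag{8}$$
Indeed, $K$ contains a translate of $\eta B$ centred at $z/2$. By (3) and Proposition 3, more than half of its lattice points lie in $A$. The reflection $x\mapsto z-x$ permutes these lattice points, so it maps some point of $A$ into $A$.

We localise the deficit using the signed measure
$$\nu(U)=\mu\big((A+A)\cap2U\big)-2^k\mu(A\cap U).$$
It satisfies $\nu(K)=d(A)\det\Lambda$. Moreover,
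$$\nu(C)\ge-O(1/h)\qquad\text{uniformly over convex }C.\tag{9}$$
This is trivial if $A\cap C$ is empty. Otherwise it follows from (4) with $X=Y=A\cap C$, since $C+C=2C$.

We need one elementary fact about approximately concave functions.

**Lemma 4.** *Let $\delta\ge0$, and let $\psi:[0,1]\to[0,\infty)$ satisfy*
$$\big(\psi(s)^{1/k}+\psi(t)^{1/k}\big)^k\le2^k\psi\big(\tfrac{s+t}2\big)+\delta\qquad\text{for all }s,t.$$
*Then $\psi(s)\ge s^k\psi(1)-j\delta$ for all $j\ge0$ and $s\in[0,1]\cap2^{-j}\mathbb Z$.*

*Proof.* We prove the stronger bound $\psi(s)\ge s^k\psi(1)-j\delta\max(s,\frac12)^k$ by induction on $j$. The case $j=0$ is trivial. For $j\ge1$ we may assume that $s$ is an odd multiple of $2^{-j}$.

If $s\le\frac12$, the hypothesis at $0$ and $2s$ gives
$$2^k\psi(s)\ge\psi(2s)-\delta\ge(2s)^k\psi(1)-j\delta.$$

If $s>\frac12$, the points $s_\pm=s\pm2^{-j}$ lie in $[\frac12,1]$. By induction $\psi(s_\pm)\ge s_\pm^k\beta$, where $\beta=\max(0,\psi(1)-(j-1)\delta)$. The hypothesis at $s_-$ and $s_+$ gives
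$$2^k\psi(s)\ge(2s)^k\beta-\delta\ge(2s)^k(\psi(1)-j\delta).\qquad∎$$

**Proposition 5.** *Uniformly over $k$-dimensional simplices $T=\operatorname{conv}(p,v_1,\dots,v_k)$ with $v_1,\dots,v_k\in A$,*
$$\mu(T\setminus A)\le16k^3\,\nu(T)+O(1/h).$$

*Proof.* Let $E=T\setminus A$. Let $\lambda_0,\dots,\lambda_k$ be the barycentric coordinates on $T$, with $\lambda_0$ belonging to $p$. We show that, up to errors controlled by $\nu(T)$, the mean of $\lambda_0$ on $E$ is at most $\eta$ and the mean of each other coordinate is at most about $1/(k+1)$. Since the coordinates sum to $1$, this forces $E$ to be small.

Put $\delta=\nu(T)+C_0/h$, where $C_0$ is a large fixed constant. By (9), $\delta\ge0$. If $S$ is the intersection of $T$ with a half-space, then $T\setminus S$ is convex, so (9) also gives
$$\nu(S)\le\nu(T)+O(1/h).$$

*The coordinate $\lambda_0$.* Let $S=\{x\in T:\lambda_0\ge\eta\}=\eta p+(1-\eta)T$. By (8), every lattice point of $2S$ lies in $A+A$. So (3) gives $\nu(S)=2^k\mu(E\cap S)+O(1/h)$, and hence $\mu(E\cap S)\le\delta$. Therefore
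$$\int_E\lambda_0\,d\mu\le\eta\,\mu(E)+\delta.\tag{10}$$

*The coordinate $\lambda_i$, for $i\ge1$.* For $0\le s\le1$ let
$$S_s=\{x\in T:\lambda_i\ge1-s\}=v_i+s(T-v_i),\qquad\psi(s)=\mu(A\cap S_s).$$
Each $A\cap S_s$ contains $v_i$, and $S_s+S_t=2S_{(s+t)/2}$. So (4) gives
$$\big(\psi(s)^{1/k}+\psi(t)^{1/k}\big)^k\le2^k\psi\big(\tfrac{s+t}2\big)+\nu(S_{(s+t)/2})+O(1/h)\le2^k\psi\big(\tfrac{s+t}2\big)+\delta.$$

Apply Lemma 4 with $j=3k$, and put $M=8^k$. Since $\mu(S_s)=s^k\mu(T)+O(1/h)$ by (3), we obtain
$$\mu(E\cap S_s)\le s^k\mu(E)+3k\delta+O(1/h)\qquad\text{for }s=0,\tfrac1M,\dots,\tfrac{M-1}M.$$
Now average over these $M$ values of $s$. A point $x\in T$ lies in $\lfloor M\lambda_i(x)\rfloor$ of the sets $S_s$, and the average of $s^k$ is at most $\int_0^1s^k\,ds=\frac1{k+1}$. Hence
$$\int_E\lambda_i\,d\mu\le\Big(\frac1{k+1}+\frac1M\Big)\mu(E)+3k\delta+O(1/h).\tag{11}$$

*Adding the coordinates.* Sum (10) and the $k$ inequalities (11). Since $\sum_i\lambda_i=1$ and $k/M\le\eta$,
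$$\mu(E)\le\Big(1-\frac1{2(k+1)}\Big)\mu(E)+(3k^2+1)\delta+O(1/h).$$
The result follows because $2(k+1)(3k^2+1)\le16k^3$ and $\delta\ge0$. ∎

## 6. Proof of the Theorem

Suppose first that $k\ge2$. Apply (PA) to $K$ with $\varepsilon=h^{-\gamma}$. By Carathéodory's theorem, each vertex of the resulting polytope lies in the convex hull of at most $k+1$ points of $A$. Let $Q$ be the convex hull of all these points. Then $Q$ has $O(h^{\gamma(k-1)/2})$ vertices, all in $A$, and $\operatorname{vol}(K\setminus Q)=O(h^{-\gamma})$. The point $p$ is interior to $Q$, since otherwise $Q$ would miss half of the fixed ball $B$.

Triangulate $\partial Q$ without new vertices, and take cones with apex $p$. This gives a triangulation $\mathcal T$ of $Q$ into simplices of the kind in Proposition 5. By (UB) and the definition of $\gamma$,
$$|\mathcal T|=O\big(h^{\gamma(k-1)\lfloor k/2\rfloor/2}\big)=O(h^{1-\gamma}).$$
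For $k=1$ we have $\gamma=1$, and the same conclusions hold with $Q=K$ split at $p$ into two intervals.

Let $W=K\setminus\bigcup_{T\in\mathcal T}\operatorname{int}T$. By (3), both $\mu(\partial T)$ and $\mu(2\,\partial T)$ are $O(1/h)$ for each $T$, and $\mu(K\setminus Q)=O(h^{-\gamma})$. Hence $\mu(W)=O(h^{-\gamma})$. Since $\nu(W)\ge-2^k\mu(W)$,
$$\sum_{T\in\mathcal T}\nu(T)\le\nu(K)-\nu(W)+O(|\mathcal T|/h)\le\nu(K)+O(h^{-\gamma}).$$
Summing Proposition 5 over $\mathcal T$ now gives
$$\mu(K\setminus A)\le\mu(W)+\sum_{T\in\mathcal T}\mu(T\setminus A)\le16k^3\,\nu(K)+O(h^{-\gamma}).$$
Dividing by $\det\Lambda\asymp1/|A|$ yields (1), and proves the Theorem. ∎

Theorem 1.2 and Corollary 1.5 of [HST1] follow by taking $h$ large in terms of $\delta$. Theorem 1.1 of [HST1] is Proposition 2, applied to a putative sequence of counterexamples.
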